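\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}

\begin{document}

\title{Sharp upper bounds for Bergman analytic content}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gardiner, Ghergu and Sj\"{o}din showed that, when $1\leq p\leq 2$, balls have the largest Bergman $p$-analytic content among domains in $\mathbb{R}^{N}$ of given volume, and conjectured that this remains true when $p>2$. This paper proves their conjecture in all dimensions, and in a stronger form: a single harmonic gradient approximates the field $x$ with an error whose distribution function is dominated by that of $\Vert x\Vert$ on the ball. For every $p\in [1,\infty]$ the inequality is then improved by an explicit term that is quadratic in the Fraenkel asymmetry. The exponent $2$ is best possible.
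\end{abstract}

\section{Introduction}

\footnotetext{\noindent 2020 \textit{Mathematics Subject Classification} 31B05, 49Q10.
\par\noindent \textit{Keywords: analytic content, harmonic vector field, obstacle problem, quantitative isoperimetric inequality}}
Guadarrama and Khavinson \cite{GuKh} initiated the study of the $L^{p}$-distance from $\overline{z}$ to the holomorphic functions on a planar domain, now known as its \textit{Bergman $p$-analytic content}. When $p=2$ and the domain is simply connected, work of Fleeman and Khavinson \cite{FK} and Fleeman and Lundberg \cite{FL} identifies the square of this distance with the torsional rigidity. Gardiner, Ghergu and Sj\"{o}din \cite{GGS2} extended the notion to $\mathbb{R}^{N}$ $(N\geq 2)$ by putting
\[
\lambda_{A_{p}}(\Omega)=\inf \{\Vert x-f\Vert_{\mathcal{L}_{p}(\Omega)}:f\text{ is a harmonic vector field on }\Omega\}.
\]
Here a \textit{harmonic vector field} is a $C^{1}$ field with zero divergence and zero curl, and $\Vert f\Vert_{\mathcal{L}_{p}(\Omega)}$ is the $L^{p}$-norm of the Euclidean length $\Vert f\Vert$ with respect to Lebesgue measure $m$ on $\Omega$. We allow $\Omega$ to be any nonempty open set of finite measure, and $p$ to be any exponent in $[1,\infty]$.

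Let $1/p+1/q=1$. The \textit{St Venant $q$-functional} of $\Omega$ is, up to a power, the quantity
\[
Q_{q}(\Omega)=\sup_{\phi}\frac{N}{\Vert \nabla \phi \Vert_{\mathcal{L}_{q}(\Omega)}}\int_{\Omega}\phi\,dm,
\]
where $\phi$ ranges over the non-zero Lipschitz functions with compact support in $\Omega$. Since $N\int \phi\,dm=-\int (x-f)\cdot \nabla \phi\,dm$ whenever $\operatorname{div}f=0$, we have the lower bound
\begin{equation}
Q_{q}(\Omega)\leq \lambda_{A_{p}}(\Omega) \label{lower}
\end{equation}
of \cite{GGS2}. We write $B(a,r)$ for the open ball with centre $a$ and radius $r$, abbreviate $B(0,r)$ to $B(r)$ and $B(1)$ to $B$, and define the volume radius $r_{E}$ of a set $E$ by $m(B(r_{E}))=m(E)$. Taking $f=0$, and letting $\phi$ approximate $r^{p}-\Vert x\Vert^{p}$ (or the characteristic function of $B(r)$, if $p=\infty$), one finds that
\begin{equation}
Q_{q}(B(r))=\lambda_{A_{p}}(B(r))=\Vert x\Vert_{\mathcal{L}_{p}(B(r))}=\left(\frac{Nm(B)}{N+p}\right)^{1/p}r^{1+N/p}, \label{ball}
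\end{equation}
where the last expression is read as $r$ when $p=\infty$.

Theorem 3 of \cite{GGS2} asserts that smoothly bounded domains satisfy
\begin{equation}
\lambda_{A_{p}}(\Omega)\leq Q_{q}(B(r_{\Omega})) \label{conj}
\end{equation}
when $1\leq p\leq 2$, and it is conjectured there that (\ref{conj}) holds for all finite $p$. The case $p=\infty$ is due to Alexander \cite{Al} in the plane; in higher dimensions it was conjectured by Gustafsson and Khavinson \cite{GK} and proved in \cite{GGS1}. As far as we know, the range $2<p<\infty$ has remained open, even when $N=2$.

The proof in \cite{GGS2} applies a theorem of Talenti \cite{Tal} to the solution of $\Delta u=N$ that vanishes on $\partial \Omega$. This function is unsuitable for large $p$. Indeed, on the ellipse with semi-axes $a$ and $1/a$, the length of its gradient reaches $2a^{3}/(a^{4}+1)$, which exceeds $r_{\Omega}=1$ when $a$ is slightly larger than $1$. We will construct a different solution, which serves for all $p$ at once. The construction also allows the error to be measured in an arbitrary norm on $\mathbb{R}^{N}$.

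\begin{theorem}
\label{T1}Let $\Omega \subset \mathbb{R}^{N}$ be an open set of finite measure, and let $K$ be a bounded convex open set such that $0\in K$ and $m(K)=m(\Omega)$. Then there is a harmonic function $h$ on $\Omega$ such that
\begin{equation}
m\left(\{x\in \Omega :x-\nabla h(x)\in t\overline{K}\}\right)\geq t^{N}m(\Omega)\qquad (0\leq t\leq 1). \label{dist}
\end{equation}
\end{theorem}

The choice $K=B(r_{\Omega})$ settles the conjecture.

\begin{corollary}
\label{C2}If $\Omega \subset \mathbb{R}^{N}$ is an open set of finite measure, then there is a harmonic function $h$ on $\Omega$ such that
\[
\int_{\Omega}\Phi (\Vert x-\nabla h\Vert)\,dm\leq \int_{B(r_{\Omega})}\Phi (\Vert x\Vert)\,dm
\]
for every nondecreasing function $\Phi :[0,\infty)\rightarrow [0,\infty)$. In particular, (\ref{conj}) holds for all $p\in [1,\infty]$.
\end{corollary}

Next, we improve (\ref{conj}) by an amount that depends on the shape of $\Omega$. The \textit{Fraenkel asymmetry} of a set $E$ of finite positive measure is
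\[
\alpha (E)=\min_{a\in \mathbb{R}^{N}}\frac{m(E\bigtriangleup B(a,r_{E}))}{m(E)}.
\]
Fusco, Maggi and Pratelli \cite{FuMP} proved that there is a constant $\gamma_{N}>0$ such that the perimeter $P(E)$ of any such set satisfies
\begin{equation}
P(E)\geq \left(1+\gamma_{N}\alpha (E)^{2}\right)Nm(B)r_{E}^{N-1}. \label{qii}
\end{equation}
We fix any constant with this property. By Theorem 1.1 of Figalli, Maggi and Pratelli \cite{FiMP}, one choice is $\gamma_{N}=(2-2^{1-1/N})^{3}/(181N^{7})^{2}$. Let
\[
\kappa_{N,p}=\frac{\gamma_{N}}{121}\left(\frac{1}{p}+\frac{1}{N}\right),
\]
and note that this is bounded below independently of $p$.

\begin{theorem}
\label{T3}If $\Omega \subset \mathbb{R}^{N}$ is an open set of finite measure, then the function $h$ in Corollary \ref{C2} can be chosen so that, in addition,
\begin{equation}
\Vert x-\nabla h\Vert_{\mathcal{L}_{p}(\Omega)}\leq \left(1-\kappa_{N,p}\,\alpha (\Omega)^{2}\right)Q_{q}(B(r_{\Omega}))\qquad (1\leq p\leq \infty). \label{stab}
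\end{equation}
\end{theorem}

Combining this with (\ref{lower}), we arrive at the following two-sided estimate.

\begin{corollary}
\label{C4}Every smoothly bounded domain $\Omega \subset \mathbb{R}^{N}$ satisfies
\begin{equation}
Q_{q}(\Omega)\leq \lambda_{A_{p}}(\Omega)\leq \left(1-\kappa_{N,p}\,\alpha (\Omega)^{2}\right)Q_{q}(B(r_{\Omega}))\qquad (1\leq p\leq \infty). \label{sand}
\end{equation}
Thus balls are the only such domains giving equality in (\ref{conj}). The upper bound persists if the fields in the definition of $\lambda_{A_{p}}(\Omega)$ are required to be gradients of functions harmonic near $\overline{\Omega}$.
\end{corollary}

When $p=\infty$, the last assertion is a quantitative form of the inequalities in \cite{Al} and \cite{GGS1}. Proposition \ref{sharp} will show that there is no value of $p$ for which $\alpha (\Omega)^{2}$ can be replaced in (\ref{sand}) by a positive multiple of a lower power of $\alpha (\Omega)$.

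Since $\lambda_{A_{2}}(\Omega)=Q_{2}(\Omega)$ (see \cite{GGS2}), the case $p=2$ of (\ref{sand}) is known, apart from the value of the constant. It is the quantitative St Venant inequality of Brasco, De Philippis and Velichkov \cite{BDV}, for which Guerra, Machado and Ramos \cite{GMR} recently obtained a computable constant. For the stability of $Q_{q}$ with other exponents, see Fusco and Zhang \cite{FZ} and, when $q=1$, Figalli, Maggi and Pratelli \cite{FiMP0}. Such results give no upper bound for $\lambda_{A_{p}}(\Omega)$ when $p\neq 2$. In fact, Theorem 2 of \cite{GGS2} shows that, for finite $p\neq 2$, inequality (\ref{lower}) is strict for all smoothly bounded domains other than balls and annular regions.

The basic construction is given in Section \ref{S2}, and the above results are deduced from it in Sections \ref{S3} and \ref{S4}.

\section{Existence and properties of a global potential\label{S2}}

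In this section $\Omega$ is a nonempty bounded open set, and $K$ is any bounded convex open set containing $0$. The support function
\[
H(x)=\sup \{\xi \cdot x:\xi \in K\}
\]
is subadditive, and $C^{-1}\Vert x\Vert \leq H(x)\leq C\Vert x\Vert$ for some $C\geq 1$. We call a function $v:\mathbb{R}^{N}\rightarrow \mathbb{R}$ \textit{$H$-Lipschitz} if $v(x)-v(y)\leq H(x-y)$ for all $x,y$. In this case $\nabla v\in \overline{K}$ wherever $v$ is differentiable.

We seek a solution of $\Delta u=N$ on $\Omega$ that grows off $\Omega$ as fast as its Lipschitz bound permits, and yet satisfies $\Delta u\leq N$ everywhere. The idea of using an obstacle problem (partial balayage) to turn a subsolution into a solution, without increasing its Lipschitz constant, is taken from \cite{GGS1}, where it is applied to an optimal transport potential. We will apply it instead to a maximal subsolution, which the procedure must leave unchanged. To ensure that a maximal subsolution exists, we introduce a small term of order zero. This is the vanishing discount device of ergodic control; see Hynd \cite{Hy} for its use with gradient constraints.

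Let $\varepsilon >0$. A continuous function $v$ on an open set will be called an \textit{$\varepsilon$-subsolution} if $\Delta v\geq \varepsilon v$ in the sense of distributions, and an \textit{$\varepsilon$-supersolution} if $\Delta v\leq \varepsilon v$. Both classes are closed under locally uniform convergence. Mollification shows that these definitions agree with those based on comparison with solutions in balls, so the following standard facts from Perron's method are available (cf. Sections 2.8 and 6.3 of \cite{GT}).

\begin{itemize}
\item[(a)] The maximum of two $\varepsilon$-subsolutions is an $\varepsilon$-subsolution, and the minimum of two $\varepsilon$-supersolutions is an $\varepsilon$-supersolution.

\item[(b)] If $v$ is an $\varepsilon$-subsolution and $w$ is an $\varepsilon$-supersolution on a ball $D$, both continuous on $\overline{D}$, and if $v\leq w$ on $\partial D$, then $v\leq w$ on $D$.

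\item[(c)] If an $\varepsilon$-supersolution $w$ on $\mathbb{R}^{N}$ is replaced in a ball by the solution of $\Delta v=\varepsilon v$ with the same boundary values, then the resulting function $\widetilde{w}$ is an $\varepsilon$-supersolution on $\mathbb{R}^{N}$, and $\widetilde{w}\leq w$.
\end{itemize}

\begin{proposition}
\label{exist}There exist a constant $c>0$ and a function $u:\mathbb{R}^{N}\rightarrow \mathbb{R}$ such that $u/c$ is $H$-Lipschitz and\newline
(i) $u(x)=\min \{u(y)+cH(x-y):y\in \overline{\Omega}\}$ for all $x\in \mathbb{R}^{N}$;\newline
(ii) $\Delta u\leq N$ on $\mathbb{R}^{N}$, in the sense of distributions;\newline
(iii) $u\in C^{\infty}(\Omega)$ and $\Delta u=N$ on $\Omega$.
\end{proposition}

\begin{proof}
Let $0<\varepsilon \leq 1$, and let $\mathcal{S}$ be the collection of $H$-Lipschitz functions on $\mathbb{R}^{N}$ that are $\varepsilon$-subsolutions on $\Omega$. Clearly $0\in \mathcal{S}$. We fix $x_{0}\in \Omega$ and a nonnegative function $\phi \in C_{c}^{\infty}(\Omega)$ with integral $1$. If $v\in \mathcal{S}$, then
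\[
\varepsilon \int v\phi \,dm\leq -\int \nabla v\cdot \nabla \phi \,dm\leq C\int \Vert \nabla \phi \Vert \,dm,
\]
and so
\begin{equation}
\varepsilon v(x_{0})\leq M,\quad \text{where }M=C\int \Vert \nabla \phi \Vert \,dm+C\operatorname{diam}(\Omega). \label{M}
\end{equation}
Hence the function $v_{\varepsilon}=\sup \{v:v\in \mathcal{S}\}$ is finite, nonnegative and $H$-Lipschitz. By (a) and Dini's theorem it is a locally uniform limit of members of $\mathcal{S}$, so $v_{\varepsilon}\in \mathcal{S}$. Further,
\begin{equation}
v_{\varepsilon}(x)=\min \{v_{\varepsilon}(y)+H(x-y):y\in \overline{\Omega}\}\qquad (x\in \mathbb{R}^{N}). \label{ext}
\end{equation}
To see this, note that the right hand side majorizes $v_{\varepsilon}$. It also belongs to $\mathcal{S}$, because it is $H$-Lipschitz and equals $v_{\varepsilon}$ on $\Omega$.

We claim that
\begin{equation}
\Delta v_{\varepsilon}\leq \varepsilon v_{\varepsilon}\ \text{ on }\mathbb{R}^{N},\qquad \Delta v_{\varepsilon}=\varepsilon v_{\varepsilon}\ \text{ on }\Omega . \label{claim}
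\end{equation}
Let $\mathcal{T}$ be the collection of $\varepsilon$-supersolutions on $\mathbb{R}^{N}$ that majorize $v_{\varepsilon}$. It contains $a+C\sqrt{1+\Vert x\Vert^{2}}$ whenever $a\geq \max \{v_{\varepsilon}(0),CN/\varepsilon \}$. Thus the function $w_{\varepsilon}=\inf \{w:w\in \mathcal{T}\}$ is finite, and $w_{\varepsilon}\geq v_{\varepsilon}$.

We now use a familiar translation argument. If $w\in \mathcal{T}$ and $z\in \mathbb{R}^{N}$, then $x\mapsto w(x-z)+H(z)$ is an $\varepsilon$-supersolution, since $H(z)\geq 0$. It belongs to $\mathcal{T}$, since
\[
w(x-z)+H(z)\geq v_{\varepsilon}(x-z)+H(z)\geq v_{\varepsilon}(x).
\]
Hence $w_{\varepsilon}(x)\leq w_{\varepsilon}(x-z)+H(z)$; that is, $w_{\varepsilon}$ is $H$-Lipschitz. In particular it is continuous, so (a) and Dini's theorem show that $w_{\varepsilon}\in \mathcal{T}$.

Let $D$ be a ball with $\overline{D}\subset \Omega$, and let $\widetilde{w}_{\varepsilon}$ be the modification of $w_{\varepsilon}$ in $D$ described in (c). Since $v_{\varepsilon}$ is an $\varepsilon$-subsolution on $D$, we see from (b) that $\widetilde{w}_{\varepsilon}\geq v_{\varepsilon}$. Thus $\widetilde{w}_{\varepsilon}\in \mathcal{T}$, which forces $\widetilde{w}_{\varepsilon}=w_{\varepsilon}$. It follows that $\Delta w_{\varepsilon}=\varepsilon w_{\varepsilon}$ on $\Omega$, whence $w_{\varepsilon}\in \mathcal{S}$ and $w_{\varepsilon}\leq v_{\varepsilon}$. Therefore $w_{\varepsilon}=v_{\varepsilon}$, and (\ref{claim}) is proved.

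By (\ref{M}) and the Arzel\`{a}-Ascoli theorem, we can let $\varepsilon \rightarrow 0$ along a sequence for which $\varepsilon v_{\varepsilon}(x_{0})$ converges to some $\mu \in [0,M]$, and $v_{\varepsilon}-v_{\varepsilon}(x_{0})$ converges locally uniformly to an $H$-Lipschitz function $v$. Then $\varepsilon v_{\varepsilon}\rightarrow \mu$ locally uniformly, so $\Delta v\leq \mu$ on $\mathbb{R}^{N}$ and $\Delta v=\mu$ on $\Omega$. Also, $v$ inherits the property (\ref{ext}), and so $v(x)\rightarrow \infty$ as $\Vert x\Vert \rightarrow \infty$. If $\mu$ were $0$, then $v$ would be a nonconstant superharmonic function on $\mathbb{R}^{N}$ that attains its minimum, which is impossible. The proposition now follows on putting $c=N/\mu$ and $u=cv$.
\end{proof}

The next proof adapts the contact set argument of Alexandrov, Bakelman and Pucci, in the form that Cabr\'{e} \cite{Cab} used to prove the isoperimetric inequality (see also \cite{CRS} for general $K$). Those papers apply it to a Neumann problem, for which the gradient of the solution covers a multiple of $K$ but need not stay in it. Here we obtain both properties.

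\begin{proposition}
\label{cover}Let $m(\partial \Omega)=0$, and let $u$ and $c$ have the properties stated in Proposition \ref{exist}. Then $\nabla u(\Omega)\subset c\overline{K}$, and
\begin{equation}
m(\{x\in \Omega :\nabla u(x)\in E\})\geq m(E)\quad \text{for every Borel set }E\subset cK. \label{abp}
\end{equation}
In particular, $c^{N}m(K)\leq m(\Omega)$.
\end{proposition}

\begin{proof}
The first assertion holds because $u/c$ is $H$-Lipschitz. In proving (\ref{abp}) we may assume, by inner regularity, that $E$ is compact. Then $E\subset c'K$ for some $c'\in (0,c)$, so $\xi \cdot z\leq c'H(z)$ whenever $\xi \in E$ and $z\in \mathbb{R}^{N}$. Proposition \ref{exist}(i) now yields
\begin{equation}
u(x)-\xi \cdot x\geq \min_{y\in \overline{\Omega}}\{u(y)-\xi \cdot y\}+\frac{c-c'}{C}\operatorname{dist}(x,\Omega)\qquad (x\in \mathbb{R}^{N},\ \xi \in E). \label{coer}
\end{equation}
Let $\Gamma$ be the set of points at which $x\mapsto u(x)-\xi \cdot x$ attains its minimum over $\mathbb{R}^{N}$ for some $\xi \in E$. Then $\Gamma$ is closed, and $\Gamma \subset \overline{\Omega}$ by (\ref{coer}). Since $\nabla u\in E$ on $\Gamma \cap \Omega$ and $m(\partial \Omega)=0$, it suffices to show that $m(\Gamma)\geq m(E)$.

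Mollification of the Lipschitz function $u$ gives functions $u_{j}\in C^{\infty}(\mathbb{R}^{N})$ such that $|u_{j}-u|\leq 1/j$ and $\Delta u_{j}\leq N$ on $\mathbb{R}^{N}$. Let $\Gamma_{j}$ be defined in the same way as $\Gamma$, with $u_{j}$ in place of $u$. By (\ref{coer}), the relevant minimum is attained for every $\xi \in E$, and the closed sets $\Gamma_{j}$ all lie in a fixed ball. Thus $\nabla u_{j}(\Gamma_{j})=E$. The Hessian $D^{2}u_{j}$ is positive semidefinite on $\Gamma_{j}$, so the area formula and the inequality of the arithmetic and geometric means give
\[
m(E)\leq \int_{\Gamma_{j}}\det D^{2}u_{j}\,dm\leq \int_{\Gamma_{j}}\left(\frac{\Delta u_{j}}{N}\right)^{N}dm\leq m(\Gamma_{j}).
\]
Since $E$ is compact, any point that lies in infinitely many of the sets $\Gamma_{j}$ belongs to $\Gamma$. Hence $m(\Gamma)\geq \limsup_{j}m(\Gamma_{j})\geq m(E)$.
\end{proof}

\section{Proofs of Theorem \protect\ref{T1} and Corollary \protect\ref{C2}\label{S3}}

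\begin{proof}[Proof of Theorem \protect\ref{T1}]
We write $\Omega$ as the union of an increasing sequence $(\Omega_{k})$, where each $\Omega_{k}$ is a finite union of open balls. Let $u_{k}$ and $c_{k}$ be given by Proposition \ref{exist} for $\Omega_{k}$ and $K$, with a constant added so that $u_{k}(0)=0$. Proposition \ref{cover} shows that $c_{k}\leq 1$ and
\begin{equation}
m(\{x\in \Omega_{k}:\nabla u_{k}(x)\in t\overline{K}\})\geq t^{N}m(\Omega_{k})\qquad (0\leq t\leq 1). \label{distk}
\end{equation}
Indeed, the left hand side is at least $m(tK)=t^{N}m(\Omega)$ if $t\leq c_{k}$, and equals $m(\Omega_{k})$ if $t>c_{k}$.

The functions $u_{k}$ are all $H$-Lipschitz, so we may assume that they converge locally uniformly on $\mathbb{R}^{N}$ to a function $u$. Since $\Vert x\Vert^{2}/2-u_{k}$ is harmonic on $\Omega_{k}$, the function $h=\Vert x\Vert^{2}/2-u$ is harmonic on $\Omega$, and
\begin{equation}
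\nabla u_{k}(x)\rightarrow x-\nabla h(x)\qquad (x\in \Omega). \label{conv}
\end{equation}
For fixed $t$, a point that lies in infinitely many of the sets in (\ref{distk}) must therefore lie in the set in (\ref{dist}). Since $m(\Omega)<\infty$, we obtain (\ref{dist}) by letting $k\rightarrow \infty$.
\end{proof}

\begin{proof}[Proof of Corollary \protect\ref{C2}]
When $K=B(r_{\Omega})$, inequality (\ref{dist}) says that
\[
m(\{x\in \Omega :\Vert x-\nabla h(x)\Vert >s\})\leq m(\{x\in B(r_{\Omega}):\Vert x\Vert >s\})\qquad (s\in \mathbb{R}).
\]
Taking limits from the left in $s$, we see that the same is true with $\geq s$ in place of $>s$. Each nonempty set of the form $\{\Phi >y\}$ is a half-line, so the stated inequality follows on integrating with respect to $y$. The choice $\Phi (s)=s^{p}$ and (\ref{ball}) give (\ref{conj}) for finite $p$, and the case $t=1$ of (\ref{dist}) gives it for $p=\infty$.
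\end{proof}

\section{Proofs of Theorem \protect\ref{T3} and Corollary \protect\ref{C4}\label{S4}}

Until further notice we assume that $\Omega$ is bounded, $m(\partial \Omega)=0$ and $r_{\Omega}=1$. Let $u$ and $c$ have the properties stated in Proposition \ref{exist} for $K=B$. Thus $H(x)=\Vert x\Vert$, and $c\leq 1$ by Proposition \ref{cover}. We use the normalized measure $\nu =m/m(B)$, and define
\[
\delta =\int_{B}\Vert x\Vert \,d\nu -\int_{\Omega}\Vert \nabla u\Vert \,d\nu =\frac{N}{N+1}-\int_{\Omega}\Vert \nabla u\Vert \,d\nu .
\]
The first lemma reduces our task to the case where $p=1$.

\begin{lemma}
\label{allp}We have $\delta \geq \int_{c}^{1}(1-t^{N})\,dt$ and
\[
\Vert \nabla u\Vert_{\mathcal{L}_{p}(\Omega)}\leq \left\{1-\left(\frac{1}{p}+\frac{1}{N}\right)\delta \right\}Q_{q}(B)\qquad (1\leq p\leq \infty).
\]
\end{lemma}

\begin{proof}
Let $F(t)=\nu (\{x\in \Omega :\Vert \nabla u\Vert \leq t\})-t^{N}$. Applying (\ref{abp}) to balls and to spherical shells, we see that $F$ is nonnegative and nondecreasing on $[0,c)$. Also, $F(t)=1-t^{N}$ on $[c,1]$. For finite $p$ we have
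\[
\int_{\Omega}\Vert \nabla u\Vert^{p}d\nu =\int_{0}^{c}pt^{p-1}\left(1-t^{N}-F(t)\right)dt.
\]
The case $p=1$ shows that $\delta =\delta_{1}+\delta_{2}$, where
\[
\delta_{1}=\int_{0}^{c}F\,dt,\qquad \delta_{2}=\int_{c}^{1}(1-t^{N})\,dt=\frac{N}{N+1}\left(1-c-\frac{c(1-c^{N})}{N}\right).
\]
This proves the first assertion. Since $pt^{p-1}$ and $F$ are both nondecreasing on $(0,c)$, Chebyshev's integral inequality gives $\int_{0}^{c}pt^{p-1}F\,dt\geq c^{p-1}\delta_{1}$. Hence
\[
\frac{N+p}{N}\int_{\Omega}\Vert \nabla u\Vert^{p}d\nu \leq c^{p}(1+ps),\quad \text{where }s=\frac{1-c^{N}}{N}-\left(\frac{1}{p}+\frac{1}{N}\right)\frac{\delta_{1}}{c}.
\]
In particular $s\geq -1$, so $1+ps\leq (1+s)^{p}$. In view of (\ref{ball}), we deduce that
\[
\frac{\Vert \nabla u\Vert_{\mathcal{L}_{p}(\Omega)}}{Q_{q}(B)}\leq c(1+s)=1-\left(1+\frac{1}{N}\right)\delta_{2}-\left(\frac{1}{p}+\frac{1}{N}\right)\delta_{1}.
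\]
This gives the result for finite $p$, and we can then let $p\rightarrow \infty$.
\end{proof}

It remains to bound $\delta$ from below. We will show that $\Omega$ is close to a sublevel set of $u$, and that this set is close to a ball. The use of quantitative isoperimetric inequalities on level sets goes back to Hansen and Nadirashvili, and to Melas (see Section 2 of \cite{BD}). The closest precedent for what follows is \cite{GMR}, where the St Venant deficit is shown to control both the average isoperimetric deficit of the level sets of the torsion function and the oscillation of the length of its gradient along them. Parts (i) and (ii) of Lemma \ref{est} are analogues of this for $u$. An extra step is needed here because $u$ need not be constant on $\partial \Omega$.

If $x\notin \overline{\Omega}$, then Proposition \ref{exist}(i) shows that $u$ decreases at rate $c$ along some segment starting from $x$. Hence
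\begin{equation}
\Vert \nabla u\Vert =c\quad \text{almost everywhere on }\mathbb{R}^{N}\backslash \Omega . \label{eik}
\end{equation}
Also, $\nabla u\neq 0$ almost everywhere on $\Omega$, since $u$ is real analytic and $\Delta u=N$ there. Thus every level set of $u$ has measure zero. Since $u(x)\rightarrow \infty$ as $\Vert x\Vert \rightarrow \infty$, the function $V(s)=\nu (\{u<s\})$ is finite and continuous, and we can add a constant to $u$ to arrange that $V(1/2)=1$. We put
\[
U_{t}=\{x\in \mathbb{R}^{N}:u(x)<t^{2}/2\},\qquad r(t)=\nu (U_{t})^{1/N},\qquad U=U_{1},
\]
and agree that $\alpha (\emptyset)=0$. Let $\sigma$ denote $(N-1)$-dimensional Hausdorff measure divided by $m(B)$. We note from Proposition \ref{exist}(ii) that
\begin{equation}
-\int \nabla u\cdot \nabla \phi \,d\nu \leq N\int \phi \,d\nu \label{weak}
\end{equation}
for all nonnegative Lipschitz functions $\phi$ with compact support in $\mathbb{R}^{N}$.

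\begin{lemma}
\label{tal}The function $u$ is nonnegative, and $r(t)\leq t$ when $0<t\leq 1$.
\end{lemma}

\begin{proof}
We follow Talenti \cite{Tal}. Putting $\phi =\min \{1,(s-u)^{+}/\eta \}$ in (\ref{weak}), using the coarea formula and letting $\eta \rightarrow 0+$, we obtain
\[
\int_{\{u=s\}}\Vert \nabla u\Vert \,d\sigma \leq NV(s)
\]
for almost every $s$. The coarea formula also gives $\int_{\{u=s\}}\Vert \nabla u\Vert^{-1}d\sigma =V'(s)$ for almost every $s$. By the isoperimetric and Cauchy-Schwarz inequalities,
\[
N^{2}V(s)^{2-2/N}\leq \sigma (\{u=s\})^{2}\leq NV(s)V'(s).
\]
Thus the nondecreasing function $V^{2/N}$ has derivative at least $2$ almost everywhere on $(\min u,\infty)$. Integration over $(s,1/2)$ shows that $0<V(s)^{2/N}\leq 2s$ when $\min u<s\leq 1/2$, and both assertions follow.
\end{proof}

We can now define
\[
g=\sqrt{2u}\qquad \text{and}\qquad \beta =\int_{0}^{1}\left(t^{N}-r(t)^{N}\right)dt\geq 0.
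\]
Then $U_{t}=\{g<t\}$, the function $\max \{g,\eta \}$ is Lipschitz for each $\eta >0$, and $\nabla u=g\nabla g$ almost everywhere.

\begin{lemma}
\label{est}The following estimates hold:\newline
(i) $\displaystyle \int_{U}g\left(\Vert \nabla g\Vert -1\right)^{2}d\nu +(N-1)\beta \leq 2\delta$;\newline
(ii) $\displaystyle N\gamma_{N}\int_{0}^{1}r(t)^{N}\alpha (U_{t})^{2}\,dt\leq 3\delta$;\newline
(iii) $\nu (\Omega \backslash U)\leq 2\sqrt{2N\delta}$.
\end{lemma}

\begin{proof}
Let $\delta_{0}=N/(N+1)-\int_{U}\Vert \nabla u\Vert \,d\nu$. Since $\nu (U\backslash \Omega)=\nu (\Omega \backslash U)$, it follows from (\ref{eik}) that
\begin{equation}
\delta =\delta_{0}+\int_{\Omega \backslash U}\left(c-\Vert \nabla u\Vert \right)d\nu \geq \delta_{0}. \label{split}
\end{equation}

(i) We have
\[
\int_{U}g\,d\nu =\int_{0}^{1}\left(1-r(t)^{N}\right)dt=\frac{N}{N+1}+\beta ,\qquad \int_{U}g\Vert \nabla g\Vert \,d\nu =\frac{N}{N+1}-\delta_{0}.
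\]
Putting $\phi =(1-\max \{g,\eta \})^{+}$ in (\ref{weak}) and letting $\eta \rightarrow 0+$, we also see that
\[
\int_{U}g\Vert \nabla g\Vert^{2}d\nu \leq N\int_{U}(1-g)\,d\nu =\frac{N}{N+1}-N\beta .
\]
These three relations combine to give
\begin{equation}
\int_{U}g\left(\Vert \nabla g\Vert -1\right)^{2}d\nu +(N-1)\beta \leq 2\delta_{0}, \label{d0}
\end{equation}
and (i) follows from (\ref{split}). We note for later use that $\delta_{0}\geq 0$.

(ii) By the coarea formula, (\ref{qii}) and Lemma \ref{tal},
\begin{align*}
\frac{N}{N+1}-\delta_{0}&=\int_{0}^{1}t\,\sigma (\{g=t\})\,dt\geq N\int_{0}^{1}r(t)^{N}\left(1+\gamma_{N}\alpha (U_{t})^{2}\right)dt \\
&=\frac{N}{N+1}-N\beta +N\gamma_{N}\int_{0}^{1}r(t)^{N}\alpha (U_{t})^{2}\,dt.
\end{align*}
Since $N\beta \leq 2(N-1)\beta \leq 4\delta_{0}$ by (\ref{d0}), the last term is at most $3\delta_{0}\leq 3\delta$.

(iii) Let $z=\nu (\Omega \backslash U)$ and $b=1-c^{N}$. Since $\nu (\Omega \cap U)=1-z$, we see from (\ref{abp}) that
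\[
\nu (\{x\in \Omega \backslash U:\Vert \nabla u\Vert \leq t\})\geq (t^{N}-1+z)^{+}\qquad (0<t<c).
\]
The integral of the left hand side over $(0,c)$ is the integral in (\ref{split}), which is at most $\delta$ because $\delta_{0}\geq 0$. The substitution $y=1-t^{N}$, for which $|dy/dt|\leq N$, now gives
\[
\delta \geq \frac{1}{N}\int_{b}^{1}(z-y)^{+}dy=\frac{\left((z-b)^{+}\right)^{2}}{2N}.
\]
The same substitution in the first inequality of Lemma \ref{allp} gives $\delta \geq b^{2}/(2N)$. Hence $z\leq (z-b)^{+}+b\leq 2\sqrt{2N\delta}$.
\end{proof}

The next lemma will transfer information from the sets $U_{t}$ to $U$.

\begin{lemma}
\label{prop}If $G:\mathbb{R}^{N}\rightarrow \mathbb{R}$ is Lipschitz, $a\in \mathbb{R}^{N}$ and $0<t<1$, then
\[
\nu (B(a,1)\cap \{G\geq 1\})\leq \frac{\nu (B(a,t)\cap \{G\geq t\})}{t^{N}}+\int_{\{t\leq G<1\}}\frac{(\Vert \nabla G\Vert -1)^{+}}{G^{N}}\,d\nu .
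\]
\end{lemma}

\begin{proof}
We may assume that $a=0$. Let $0<\eta <t$, and let $\chi$ be a smooth nondecreasing function that equals $0$ on $(-\infty ,-\eta ]$ and $1$ on $[0,\infty)$. We define $Y(s)=\int_{B}\chi (G(sy)-s)\,d\nu (y)$. By the theorems of Rademacher and Fubini,
\begin{align*}
Y(1)-Y(t)&=\int_{t}^{1}\int_{B}\chi '(G(sy)-s)\left(y\cdot \nabla G(sy)-1\right)d\nu (y)\,ds \\
&\leq \int_{B}(\Vert \nabla G(x)\Vert -1)^{+}\int_{t}^{1}s^{-N}\chi '(G(x)-s)\,ds\,d\nu (x).
\end{align*}
If $s\in (t,1)$ and $\chi '(G(x)-s)\neq 0$, then $t-\eta <G(x)<s<1$, and so $s^{-N}\leq G(x)^{-N}$. Since $\chi '$ has integral $1$, it follows that
\[
Y(1)-Y(t)\leq \int_{B\cap \{t-\eta <G<1\}}G^{-N}(\Vert \nabla G\Vert -1)^{+}\,d\nu .
\]
As $\eta \rightarrow 0+$ we have $Y(s)\rightarrow s^{-N}\nu (B(s)\cap \{G\geq s\})$, and the result follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \protect\ref{T3}]
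We retain the above assumptions for the moment. Let $0<t<1$, and let $a$ be the centre of a ball that attains the minimum in the definition of $\alpha (U_{t})$ (or any point, if $U_{t}$ is empty). Since $r(t)\leq t$, we have
\[
\nu (B(a,t)\backslash U_{t})\leq t^{N}-r(t)^{N}+\tfrac{1}{2}r(t)^{N}\alpha (U_{t}).
\]
Also, $\alpha (U)\leq 2\nu (B(a,1)\backslash U)$. Lemma \ref{prop}, with $G=\max \{g,t/2\}$, thus yields
\[
t^{N}\alpha (U)\leq 2\left(t^{N}-r(t)^{N}\right)+r(t)^{N}\alpha (U_{t})+2t^{N}\int_{\{t\leq g<1\}}\frac{(\Vert \nabla g\Vert -1)^{+}}{g^{N}}\,d\nu .
\]
The point $a$ no longer appears. We integrate over $t\in (0,1)$ and multiply by $N+1$ to obtain
\[
\alpha (U)\leq 2(N+1)\beta +(N+1)\int_{0}^{1}r(t)^{N}\alpha (U_{t})\,dt+2\int_{U}g(\Vert \nabla g\Vert -1)^{+}d\nu .
\]
Since $\int_{0}^{1}r(t)^{N}dt\leq 1/(N+1)$ and $\int_{U}g\,d\nu \leq 1$, the Cauchy-Schwarz inequality and Lemma \ref{est} show that
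\begin{align*}
\alpha (\Omega)&\leq \alpha (U)+2\nu (\Omega \backslash U) \\
&\leq \frac{4(N+1)}{N-1}\delta +\sqrt{\frac{3(N+1)\delta}{N\gamma_{N}}}+2\sqrt{2\delta}+4\sqrt{2N\delta}.
\end{align*}
The union of two distant balls of equal radius has asymmetry $1$, so (\ref{qii}) implies that $\gamma_{N}\leq 2^{1/N}-1\leq 1/N$. Writing $\tau =\sqrt{\delta /\gamma_{N}}$, we therefore have $2\delta \leq N\delta \leq \tau^{2}$, and
\[
\alpha (\Omega)\leq 6\tau^{2}+\left(\frac{3}{\sqrt{2}}+2+4\sqrt{2}\right)\tau \leq 6\tau^{2}+9.8\,\tau .
\]
Hence $\alpha (\Omega)\leq 11\tau$ if $\tau \leq 1/5$. The same is true if $\tau >1/5$, since $\alpha (\Omega)\leq 2$. Thus $\delta \geq \gamma_{N}\alpha (\Omega)^{2}/121$, and Lemma \ref{allp} gives
\begin{equation}
\Vert \nabla u\Vert_{\mathcal{L}_{p}(\Omega)}\leq \left(1-\kappa_{N,p}\,\alpha (\Omega)^{2}\right)Q_{q}(B)\qquad (1\leq p\leq \infty). \label{norm}
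\end{equation}

Now let $\Omega$ be any open set of finite measure, and let $\Omega_{k}$, $u_{k}$ and $h$ be as in Section \ref{S3}, with $K=B(r_{\Omega})$. If $R=r_{\Omega_{k}}$, then the set $R^{-1}\Omega_{k}$ and the function $x\mapsto R^{-2}u_{k}(Rx)$ satisfy the assumptions of this section, with $c=c_{k}r_{\Omega}/R$. Hence, by (\ref{norm}),
\[
\Vert \nabla u_{k}\Vert_{\mathcal{L}_{p}(\Omega_{k})}\leq \left(1-\kappa_{N,p}\,\alpha (\Omega_{k})^{2}\right)Q_{q}(B(r_{\Omega_{k}})).
\]
Since $m(\Omega \backslash \Omega_{k})\rightarrow 0$, we have $r_{\Omega_{k}}\rightarrow r_{\Omega}$ and $\alpha (\Omega_{k})\rightarrow \alpha (\Omega)$. Inequality (\ref{stab}) now follows from (\ref{conv}), together with Fatou's lemma if $p<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \protect\ref{C4}]
The inequalities (\ref{sand}) follow from (\ref{lower}) and (\ref{stab}). Balls give equality in (\ref{conj}), by (\ref{ball}) and translation invariance. Conversely, equality implies that $\alpha (\Omega)=0$, so $\overline{\Omega}$ is a closed ball; being smoothly bounded, $\Omega$ is the interior of this ball. For the final assertion we apply Theorem \ref{T3} to the set $\{x:\operatorname{dist}(x,\Omega)<\eta \}$ and let $\eta \rightarrow 0+$, noting that $m(\partial \Omega)=0$.
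\end{proof}

\section{The case where $\Omega$ is an ellipsoid}

Nearly spherical ellipsoids are the usual test of sharpness for inequalities of this kind (cf. \cite{BD}), and we include the calculation in order to cover all exponents. Let $T$ be the diagonal matrix with entries $e^{\varepsilon},e^{-\varepsilon},1,\ldots ,1$, and let $E_{\varepsilon}=T(B)$, so that $m(E_{\varepsilon})=m(B)$.

\begin{proposition}
\label{sharp}Let $p\in [1,\infty]$. There is a constant $C>0$, depending only on $N$ and $p$, such that, for all small $\varepsilon >0$,
\[
\alpha (E_{\varepsilon})\geq \varepsilon /C\qquad \text{and}\qquad \lambda_{A_{p}}(E_{\varepsilon})\geq Q_{q}(E_{\varepsilon})\geq (1-C\varepsilon^{2})Q_{q}(B).
\]
\end{proposition}

\begin{proof}
We write $\mathcal{M}$ for the mean value over $\theta \in \partial B$, and note that
\begin{equation}
\Vert T^{\pm 1}\theta \Vert =1\pm \varepsilon (\theta_{1}^{2}-\theta_{2}^{2})+O(\varepsilon^{2}),\qquad \mathcal{M}(\theta_{1}^{2}-\theta_{2}^{2})=0. \label{exp}
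\end{equation}
The function $a\mapsto m(E_{\varepsilon}\cap B(a,1))^{1/N}$ is even, and is concave on its support by the Brunn-Minkowski inequality, so it is largest at $0$. Hence
\[
\alpha (E_{\varepsilon})=\mathcal{M}\left(\left\vert \Vert T^{-1}\theta \Vert^{-N}-1\right\vert \right)=N\varepsilon \mathcal{M}\left(|\theta_{1}^{2}-\theta_{2}^{2}|\right)+O(\varepsilon^{2}),
\]
which gives the first inequality. In view of (\ref{lower}) it remains to estimate $Q_{q}(E_{\varepsilon})$.

Suppose that $q<\infty$. If $\phi$ is a radial test function on $B$, then $\phi \circ T^{-1}$ has the same integral as $\phi$, and
\[
\Vert \nabla (\phi \circ T^{-1})\Vert_{\mathcal{L}_{q}(E_{\varepsilon})}^{q}=\mathcal{M}\left(\Vert T^{-1}\theta \Vert^{q}\right)\Vert \nabla \phi \Vert_{\mathcal{L}_{q}(B)}^{q}.
\]
The mean value here is $1+O(\varepsilon^{2})$, by (\ref{exp}). Since radial functions suffice to compute $Q_{q}(B)$, as we saw in (\ref{ball}), the estimate follows.

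Finally, let $q=\infty$. The function $\psi (x)=\min \{\Vert T\theta \Vert -x\cdot \theta :\theta \in \partial B\}$ has Lipschitz constant $1$ and is positive precisely on $E_{\varepsilon}$. Using the test functions $(\psi -\eta)^{+}$ and letting $\eta \rightarrow 0+$, we see that
\[
Q_{\infty}(E_{\varepsilon})\geq N\int \psi^{+}dm\geq N\int_{B}\psi \,dm.
\]
If $\theta ,\omega \in \partial B$, then $\Vert T\theta \Vert^{2}-\Vert T\omega \Vert^{2}=(\theta -\omega)\cdot (T^{2}-I)(\theta +\omega)$, so $\Vert T\theta \Vert \geq \Vert T\omega \Vert -L\varepsilon \Vert \theta -\omega \Vert$ for an absolute constant $L$. Since $\omega \cdot \theta =1-\Vert \theta -\omega \Vert^{2}/2$, it follows that
\[
\psi (s\omega)\geq \Vert T\omega \Vert -s+\min_{y\geq 0}\left(\frac{sy^{2}}{2}-L\varepsilon y\right)=\Vert T\omega \Vert -s-\frac{L^{2}\varepsilon^{2}}{2s}\qquad (s>0).
\]
The function $1/\Vert x\Vert$ is integrable on $B$ because $N\geq 2$. Thus, by (\ref{exp}) and (\ref{ball}),
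\[
Q_{\infty}(E_{\varepsilon})\geq N\int_{B}(1-\Vert x\Vert)\,dm-O(\varepsilon^{2})=Q_{\infty}(B)-O(\varepsilon^{2}),
\]
which completes the proof.
\end{proof}

\end{document}
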